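# A short proof of the Ehrig–Stroppel isomorphism theorem for Brauer algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ehrig and Stroppel proved that the Brauer algebra is an idempotent truncation of a level two cyclotomic Nazarov–Wenzl algebra. We give a short proof of their theorem, including its explicit formulas. After a conjugation, the square roots in these formulas disappear and the generators preserve the image of the idempotent. One three-strand identity then gives the braid, involution and loop relations together. Apart from standard facts about Brauer diagrams, we quote only the Ariki–Mathas–Rui basis theorem.

## 1. Introduction

### The theorem

We work over $\mathbb C$. The Brauer algebra $\mathrm{Br}_d(\delta)$ has the Brauer diagrams on $d$ strands as a basis. In a product $XY$ we put $X$ above $Y$. The algebra has the following presentation [AMR, Prop. 2.7]. The generators are $t_k,g_k$ for $1\le k<d$. Generators whose indices differ by more than $1$ commute, and, with $|i-j|=1$,

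$$
\begin{gathered}
t_k^2=1,\qquad g_k^2=\delta g_k,\qquad g_kt_k=g_k=t_kg_k,\qquad t_it_jt_i=t_jt_it_j,\\
g_ig_jg_i=g_i,\qquad g_ig_jt_i=g_it_j,\qquad t_ig_jg_i=t_jg_i .
\end{gathered}\tag{1}
$$

Fix $\delta,N\in\mathbb C$ and put $\alpha=\frac12(1-\delta)$ and $\beta=\frac12(\delta+N-1)$. The level two cyclotomic Nazarov–Wenzl algebra (or VW-algebra) $A$ is generated by $s_k,e_k$ for $1\le k<d$ and by commuting elements $y_1,\dots,y_d$. The $s_k,e_k$ satisfy the relations of $t_k,g_k$ in $\mathrm{Br}_d(N)$ and commute with $y_j$ for $j\ne k,k+1$. The remaining relations are

$$s_ky_k-y_{k+1}s_k=e_k-1=y_ks_k-s_ky_{k+1},\tag{2}$$

$$e_k(y_k+y_{k+1})=0=(y_k+y_{k+1})e_k,\tag{3}$$

$$(y_1-\alpha)(y_1-\beta)=0,\qquad e_1y_1e_1=\tfrac12N(N-1)\,e_1.\tag{4}$$

The relations $e_1y_1^ae_1=\omega_ae_1$ imposed in [ES] for $a\geq 2$, where $\omega_a=(\alpha+\beta)\omega_{a-1}-\alpha\beta\omega_{a-2}$, follow from (4). The algebra $A$ is finite-dimensional and has an anti-involution $*$ fixing the generators.

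Let $\eta_k\in\mathbb C[y_k]$ be the idempotent projecting onto the generalized eigenspaces of $y_k$ with eigenvalue different from $\beta$. Put

$$f_k=\eta_1\cdots\eta_k,\qquad f_0=1,\qquad f=f_d,\qquad b_k=\beta+y_k,\qquad c_k=\beta-y_k .$$

Ehrig and Stroppel take $\delta\in\mathbb Z$ and $N$ a large even integer. We assume only that

$$\text{neither }\beta+\alpha=\tfrac N2\text{ nor }\beta-\alpha=\tfrac N2+\delta-1\text{ is an integer of absolute value}<d.\tag{H}$$

For any $\delta$ this holds once $N$ is large. Section 7 shows that (H) is also necessary.

Lemma 2 will show that $b_kf$ is a unit of the algebra $\mathbb C[y_k]f$. It therefore has an inverse $b_k^{-1}$ and a square root $r_k$ in that algebra. Fix any such roots. As in [ES], $Q_k=\sqrt{b_{k+1}/b_k}\,f$ means $r_{k+1}r_k^{-1}$.

**Theorem 1** ([ES, Theorem B = Theorem 4.3]). *Assume* (H). *There is an algebra isomorphism $\Phi_\delta:\mathrm{Br}_d(\delta)\to fAf$ with*

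$$t_k\longmapsto -Q_ks_kQ_k+b_k^{-1}f,\qquad g_k\longmapsto Q_ke_kQ_k .$$

Ehrig and Stroppel deduce their results on gradings and Koszulity from this theorem and properties of category $\mathcal O$ [ES, §5]. We do not change that deduction.

### Previous work

The proof in [ES] has four parts.

1. The eigenvalues of the $y_k$ are read off from Verma flags in parabolic category $\mathcal O$. This gives a list of rules for deleting $f$ from products.
2. The identity $e_k\frac1{b_k}e_kf=(1+\frac1{2\beta})e_kf$ is proved by an inductive computation.
3. The relations are checked one at a time. The braid relation alone takes more than forty numbered formulas.
4. Surjectivity is proved by induction on reduced words. Injectivity follows from a computation of $\dim fAf$ in the companion paper [ES2].

Rui and Song [RS] extended the theorem to all levels, under a disjointness condition that is (H) in our case. They keep the elements $Q_k$ and the deletion rules, and derive the identity in part 2 from Nazarov's generating function. The walled Brauer analogue is due to Sartori and Stroppel [SS].

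Gradings have also been obtained from a KLR-type presentation [Li] and from categorified iquantum groups [GRS, GRSW, BSW]. Those papers construct different isomorphisms, and I know of no shorter proof of Theorem 1 arising from them.

### What is new

The contribution of this paper is the proof. We replace $\Phi_\delta$ by the conjugate map

$$\phi:\qquad t_k\longmapsto e_kb_k^{-1}-s_kf,\qquad g_k\longmapsto c_ke_kb_k^{-1}.$$

These elements lie in $fAf$ without being multiplied by $f$ on the left, so their products can be expanded directly. The five-term identity (9) then replaces both the braid computation and the induction in part 2.

Bijectivity comes from the element $C=c_1\cdots c_d$. It carries $Af$ into the image of $\phi$. For a diagram $X$, the leading term of $\phi(X)C$ is $\pm X$ with a dot on every strand. We need no category $\mathcal O$, no tableaux and no prior knowledge of $\dim fAf$.

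Several ingredients are borrowed. The intertwiner in Lemma 2 is standard and appears in [ES, §2]. The idea that a factor $c_k$ absorbs $f$ is from [ES, §§3–4]. The diagram identity in Section 5 is familiar from Wenzl's work [We], and the filtration in Section 6 is Nazarov's [Na].

### The quoted result

View a Brauer diagram $X$ in $A$ through the map $\mathrm{Br}_d(N)\to A$. Putting a *dot* on its $j$th top (or bottom) endpoint means multiplying by $y_j$ on the left (or right). For a set $S$ of strands of $X$, let $X_S$ be $X$ with one dot on each strand in $S$. The dot goes at the top of a through strand, the right end of a top arc, or the left end of a bottom arc.

**Basis theorem** ([AMR, Theorem A, Prop. 2.15, Theorem 5.5]). *The elements $X_S$ form a basis of $A$.*

The admissibility hypothesis of [AMR] says here that

$$\sum_{a\ge0}\omega_au^{-a}+u-\tfrac12=\left(u-\tfrac12\right)\frac{(u+\alpha)(u+\beta)}{(u-\alpha)(u-\beta)}.$$

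It holds because $\omega_0=N=2(\alpha+\beta)$, $\omega_1=\frac12N(N-1)$ and the recurrence give $\sum_a\omega_au^{-a}=Nu(u-\frac12)/\big((u-\alpha)(u-\beta)\big)$. The proof in [ES] also uses the basis theorem. We use it only for finite-dimensionality and in Section 6.

## 2. The idempotent

Elements act on $A$ by left multiplication. Let

$$I_k=\{\pm\alpha+m:\ m\in\mathbb Z,\ |m|<k\}.$$

Then $I_k=-I_k$, and (H) says that $\pm\beta\notin I_d$.

**Lemma 2.**

* (a) *The eigenvalues of $y_k$ on $f_kA$ lie in $I_k$.*
* (b) $c_kf_{k-1}=c_kf_k$.
* (c) $c_ke_kf_{k-1}\in f_{k+1}A$ *for $k<d$.*

*Proof.* Let $U_k(\lambda)$ be the generalized $\lambda$-eigenspace of $y_k$ on $f_{k-1}A$. We show by induction on $k$ that

$$c_kU_k(\lambda)=0\quad\text{for all }\lambda\notin I_k .$$

For $\lambda\ne\beta$ this forces $U_k(\lambda)=0$, which gives (a). For $\lambda=\beta$ it gives (b). The case $k=1$ follows from (4).

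Let $\lambda\notin I_{k+1}$, and put $U=U_{k+1}(\lambda)$, $h=y_k-y_{k+1}$ and $\psi=s_kh+1$. By (a) for $k$, both $y_k+y_{k+1}$ and $1-h^2$ are invertible on $U$. Hence $e_kU=0$ by (3). On $U$, relation (2) now gives

$$y_k\psi=\psi y_{k+1},\qquad y_{k+1}\psi=\psi y_k,\qquad \psi^2=\psi-s_k\psi h=1-h^2 .$$

As $\psi$ commutes with $f_{k-1}$, it embeds $U$ in $U_k(\lambda)$. Thus $\psi c_{k+1}U=c_k\psi U=0$, and so $c_{k+1}U=0$.

For (c), let $v=c_ke_kf_{k-1}$. By (b), $v\in f_kA$. By (3) and (b), $b_kv=c_{k+1}v\in f_{k+1}A$. By (a), $b_k$ is invertible on $f_kA$, and it preserves the subspace $f_{k+1}A$. So $v\in f_{k+1}A$. ∎

Let $R=\mathbb C[y_1,\dots,y_d]f$, a commutative algebra with identity $f$. By (a) and (H), the elements $b_kf$ and $c_kf$ are units of $R$, and so is $(b_k^2-1)f$ for $k<d$. **All inverses below are taken in $R$.** For example, $b_k^{-1}b_k=f$.

By (4) we have $y_1f=\alpha f$. By (b), the element $C=c_1\cdots c_d$ satisfies $C=Cf$, so it is a unit of $R$.

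Part (a) also shows that, for $\delta\in\mathbb Z$ and $N$ large, $f$ projects onto the joint generalized eigenspaces whose eigenvalues all have absolute value less than $\beta$. This is the other description of $f$ in [ES].

## 3. The generators

Define

$$
\begin{aligned}
E_k&=e_kb_k^{-1}=e_kc_{k+1}^{-1},\\
G_k&=c_kE_k=b_{k+1}E_k,\\
T_k&=E_k-s_kf=(1-b_{k+1}s_k)\,b_k^{-1}=(1-c_ks_k)\,c_{k+1}^{-1}.
\end{aligned}\tag{5}
$$

The alternative forms of $E_k$ and $G_k$ come from (3), and those of $T_k$ come from (2). They give $T_kb_k=f+b_{k+1}T_k-G_k$. Since $b_j+c_j=2\beta$, this reads

$$c_{k+1}T_k=T_kc_k+f-G_k.\tag{6}$$

**Lemma 3.** *The elements $T_k$ and $G_k$ lie in $fAf$. They are fixed by the anti-automorphism $x\mapsto Cx^*C^{-1}$ of $fAf$.*

*Proof.* By Lemma 2(b) and (c), the elements $c_kc_{k+1}s_kf$ and $c_ke_kf$ lie in $f_{k+1}A$. They commute with $\eta_j$ for $j>k+1$, so they lie in $fAf$. By (5) and (2),

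$$G_kc_kc_{k+1}=c_ke_kc_kf,\qquad T_kc_kc_{k+1}=(c_k-c_ks_kc_k)f=(c_ke_k-c_kc_{k+1}s_k)f .$$

This proves the first claim. The elements $c_ke_kc_k$ and $c_k-c_ks_kc_k$ are fixed by $*$ and commute with $c_j$ for $j\neq k,k+1$. Hence $G_kC$ and $T_kC$ are fixed by $*$, which is the second claim. ∎

For $j\ne k,k+1$, the elements $E_k,T_k,G_k$ commute with $y_j$. Since $T_k$ and $G_k$ lie in $fAf$, these two also commute with $b_j^{-1}$ and $c_j^{-1}$.

## 4. The relations

**Proposition 4.** *There is a homomorphism $\phi:\mathrm{Br}_d(\delta)\to fAf$ with $\phi(t_k)=T_k$ and $\phi(g_k)=G_k$.*

*Proof.* In computations on the strands $k,k+1,k+2$, unprimed letters $s,e,E,T,G$ have index $k$ and primed letters have index $k+1$. We also write $b=b_k$ and $c=c_{k+2}$. Then $b$ commutes with the primed letters, $c$ commutes with the unprimed ones, and

$$E=eb^{-1},\qquad E'=e'c^{-1},\qquad ec_{k+1}=eb,\qquad e'b_{k+1}=e'c .$$

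**Step 1: mixed relations.** We claim that for $|i-j|=1$,

$$E_iG_j=e_iE_j,\qquad E_iT_j=e_iE_jT_i.\tag{7}$$

Indeed, by (5),

$$
\begin{aligned}
EG'&=eG'b^{-1}=ebE'b^{-1}=eE', &\qquad ET'&=eT'b^{-1}=(e-es'b)\,b^{-1}c^{-1},\\
E'G&=e'Gc^{-1}=e'cEc^{-1}=e'E, &\qquad E'T&=e'Tc^{-1}=(e'e-e'sb)\,b^{-1}c^{-1}.
\end{aligned}
$$

The left column is the first identity. The right column gives the second, because $ee'e=e$, $ee's=es'$ and $e'es'=e's$. From (7) we obtain

$$G_iG_jG_i=c_ie_ie_jE_i=G_i,\qquad G_iG_jT_i=c_ie_iE_jT_i=G_iT_j .$$

**Step 2: quadratic relations.** Put $Z_k=T_k^2-f$. Then

$$Z_k=E_kT_k-E_k,\qquad Z_kc_k=E_kG_k-\delta E_k.\tag{8}$$

The first identity holds because $T_k^2=E_kT_k-s_kT_k$ and $s_kT_k=E_k-f$. For the second, multiply (6) on the left by $E_k$. This gives

$$E_kT_kc_k+E_k-E_kG_k=e_kT_k=E_k(N-b_k),$$

and it remains to use $N-1-b_k=c_k-\delta$.

Thus $Z_k=0$ implies all three relations $T_k^2=f$, $G_kT_k=G_k$ and $G_k^2=\delta G_k$. For $k=1$ we have $b_1f=\frac N2f$, so (4) gives

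$$E_1G_1=\tfrac2N\,e_1c_1e_1b_1^{-1}=(2\beta-N+1)E_1=\delta E_1 .$$

Hence $Z_1=0$.

**Step 3: the braid relation and the vanishing of all $Z_k$.** Let $|i-j|=1$. Expand the factors of $T_iT_jT_i$ from left to right, and then use (7) and $s_is_je_i=e_je_i$:

$$
\begin{aligned}
T_iT_jT_i&=E_iT_jT_i-s_iE_jT_i+s_is_jE_i-s_is_js_if\\
&=e_iE_jZ_i+\big[\,e_iE_j+e_jE_i-s_iE_jT_i-s_is_js_if\,\big].
\end{aligned}\tag{9}
$$

The bracket is symmetric in $i$ and $j$, because $s_jE_iT_j=s_je_iE_jT_i=s_iE_jT_i$ by (7).

Suppose that $Z_k=0$, and write $Z'=Z_{k+1}$. This element commutes with $b^{-1}$. It lies in $e'A$ by (8), so $e'eZ'=Z'$. Therefore (9) gives

$$T'TT'-TT'T=e'EZ'=Z'b^{-1}.\tag{10}$$

Multiply (10) on the left by $E$. We have $ET=E$ by (8) and $ET'T=eE'$ by (7). So the left side becomes $eE'T'-eE'=eZ'$, and we obtain

$$eZ'=eZ'b^{-2}.$$

Multiplying by $e'$ on the left and $b^2$ on the right gives $Z'(b^2-1)=0$. Since $(b^2-1)f$ is a unit, $Z'=0$. By induction every $Z_k$ vanishes, and (10) becomes the braid relation.

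**Step 4: the remaining relations.** The relations $T_kG_k=G_k$ and $T_iG_jG_i=T_jG_i$ follow from those already proved by applying the anti-automorphism of Lemma 3.

Finally, each of $T_k,G_k$ has the form $xf=fxf$ with $x$ in the subalgebra generated by $s_k,e_k,y_k$. Two such subalgebras commute when their indices differ by more than $1$. Since $(xf)(x'f)=xx'f$, the corresponding generators commute. ∎

## 5. Surjectivity

Let $B$ be the image of $\phi$. Multiplying (6) on the right by $T_k$ gives $c_{k+1}f=T_kc_kT_k+T_k-G_k$. So the Jucys–Murphy elements, defined by $\xi_1=0$ and $\xi_{k+1}=t_k\xi_kt_k+t_k-g_k$, satisfy

$$\phi(\xi_k)=(\alpha-y_k)f.\tag{11}$$

In particular $R\subseteq B$. By (5) and (7),

$$c_ke_kf=G_kb_k,\qquad s_kf=e_kb_k^{-1}-T_k,\qquad e_ke_{k+1}f=e_kb_k^{-1}G_{k+1}b_{k+1}.$$

Hence

$$c_ke_kB\subseteq B,\qquad s_kB\subseteq B+e_kB,\qquad e_ke_{k+1}B\subseteq e_kB.\tag{12}$$

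Let $D_k\subseteq A$ be the unital subalgebra generated by the $s_j,e_j$ with $j\ge k$, so that $D_d=D_{d+1}=\mathbb C$. For $k<d$ we have

$$D_ke_k=D_{k+1}e_k .$$

Indeed, the left side is spanned by diagrams on the strands $k,\dots,d$ with a bottom arc joining $k$ and $k+1$. Delete this arc and move the top endpoint $k$ to the bottom position $k+1$. The result is a diagram $X\in D_{k+1}$, and the original diagram is $Xe_k$.

Put $e_d=0$. We show by downward induction on $k$ that

$$D_kB=D_{k+1}(B+e_kB).\tag{13}$$

The case $k=d$ is trivial. Let $k<d$ and call the right side $L$. Then $B\subseteq L\subseteq D_kB$, and $L$ is stable under $D_{k+1}$. It therefore suffices to show that $xL\subseteq L$ for $x\in\{s_k,e_k\}$. First, $xD_{k+1}e_kB\subseteq D_ke_kB\subseteq L$. Second, $x$ commutes with $D_{k+2}$, so by induction

$$xD_{k+1}B=D_{k+2}(xB+xe_{k+1}B).$$

This lies in $L$ by (12) and the relation $s_ke_{k+1}=s_{k+1}e_ke_{k+1}$. This proves (13).

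Since $c_k$ commutes with $D_{k+1}$, (12) and (13) give

$$c_kD_kB\subseteq D_{k+1}B\qquad(1\le k\le d).$$

In particular $D_1B$ is stable under $y_1$. By (2), $y_1$ and $D_1$ generate $A$, so $D_1B=Af$. Therefore

$$CAf=c_d\cdots c_1D_1B\subseteq B .$$

Since $C^{-1}\in R\subseteq B$, we conclude that $fAf=C^{-1}CAf\subseteq B$. Thus $\phi$ is surjective.

## 6. Injectivity

Let $F_m\subseteq A$ be the span of the words in the generators with at most $m$ letters $y_j$, and put $F=F_{d-1}$. Write $X^\bullet$ for the basis element $X_S$ in which all $d$ strands are dotted. Recall that every diagram has the form $w\,e_1e_3\cdots e_{2m-1}\,w'$ with $m\geq 0$ and permutations $w,w'$.

**Lemma 5.** *The $X^\bullet$ form a basis of $A/F$, and $wX^\bullet w'\equiv\pm(wXw')^\bullet \pmod F$ for permutations $w,w'$. Moreover $e_kA+Ae_k\subseteq F$.*

*Proof.* In the associated graded algebra, conjugation by permutations permutes the $y_j$, by (2). So there (4) gives $y_j^2=0$ and $e_ky_ke_k=0$ for all $j,k$. By (3) and the form of diagrams just recalled, a dot can be moved from one end of a strand to the other at the cost of a sign. This gives the formula for $wX^\bullet w'$. It also determines left multiplication on $X_S$ in the graded algebra, up to sign:

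* The generator $s_k$ permutes endpoints.
* The generator $y_j$ adds a dot to a strand. It gives $0$ if that strand was already dotted.
* If the top points $k,k+1$ lie on different strands, move any dots on those strands to their other ends. Then $e_k$ joins the two strands and creates an undotted top arc. It gives $0$ if both strands were dotted.
* If the top points $k,k+1$ lie on one strand, then $e_k$ gives $NX_S$ when that strand is undotted and $0$ when it is dotted.

Hence the $X_S$ with $|S|=m$ span $F_m/F_{m-1}$, so $F$ is spanned by the $X_S$ with $|S|<d$. The basis theorem now shows that the $X^\bullet$ form a basis of $A/F$. The last two cases give $e_kX^\bullet\in F$, so $e_kA\subseteq F$. Applying $*$ gives $Ae_k\subseteq F$. ∎

Define a linear map

$$\Theta:\mathrm{Br}_d(\delta)\to A/F,\qquad \Theta(x)=\phi(x)C+F .$$

We claim that $\Theta(X)=\pm X^\bullet$ for every diagram $X$.

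We have $T_k=e_kb_k^{-1}-s_kf$. By Lemma 3 we also have $T_kC=CT_k^*=C(b_k^{-1}e_k-s_k)$. So Lemma 5 gives

$$\Theta(t_kx)=-s_k\Theta(x),\qquad\Theta(xt_k)=-\Theta(x)s_k .$$

It therefore suffices to prove the claim for $X=g_1g_3\cdots g_{2m-1}$. Since $G_kc_kc_{k+1}=c_ke_kc_kf\in fAf$, we have $\phi(X)C=Yf$, where

$$Y=(c_1e_1c_1)(c_3e_3c_3)\cdots(c_{2m-1}e_{2m-1}c_{2m-1})\;c_{2m+1}\cdots c_d .$$

Applying $*$ to Lemma 2(b) and (c) gives $f_{k-1}c_k\in Af_k$ and $f_{k-1}e_kc_k\in Af_{k+1}$. Reading $Y$ from left to right, we see that $Y\in Af$. Hence $\phi(X)C=Y$. Modulo $F$ each $c_j$ in $Y$ may be replaced by $-y_j$, which gives $\pm X^\bullet$.

This proves the claim. By Lemma 5, $\Theta$ is injective, and therefore so is $\phi$.

## 7. Restoring the square roots

*Proof of Theorem 1.* Sections 4–6 show that $\phi$ is an isomorphism. Let $P=r_1\cdots r_d$, a unit of $R$. For $x\in\{s_k,e_k\}$, the element $fxf$ commutes with $r_j$ for $j\ne k,k+1$. Hence

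$$P\,(Q_kxQ_k)\,P^{-1}=r_{k+1}^2\,x\,r_k^{-2}=f\,b_{k+1}x\,b_k^{-1}.$$

By (5) and Lemma 3,

$$P(-Q_ks_kQ_k+b_k^{-1}f)P^{-1}=fT_k=T_k,\qquad P(Q_ke_kQ_k)P^{-1}=fG_k=G_k .$$

So $\Phi_\delta(x)=P^{-1}\phi(x)P$ is an isomorphism with the stated values on the generators. ∎

Since $P\in R$, equation (11) also recovers the formula $\Phi_\delta(\xi_k-\alpha)=-y_kf$ of [ES].

**Remark (the hypothesis is necessary).** Drop (H). Suppose that the $b_kf$ are units of $R$, so that the formulas of Theorem 1 make sense, and that these formulas define an isomorphism. The $c_kf$ are units by the definition of $f$. Thus $y_1f=\alpha f$, and (5) and (6) remain valid. Conjugating by $P$ gives an isomorphism with $t_k\mapsto fT_k$ and $g_k\mapsto fG_k$. By (6) it sends $\xi_k$ to $(\alpha-y_k)f$.

In the one-dimensional representations $t_i\mapsto\pm1$, $g_i\mapsto0$, the element $\xi_k$ acts by $\pm(k-1)$. So $\alpha+(k-1)$ and $\alpha-(k-1)$ are eigenvalues of $y_k$ on $fAf$ for $1\le k\le d$. As $b_kf$ and $c_kf$ are units, none of these numbers equals $\beta$ or $-\beta$. This is (H).
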